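\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
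\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bka}{\boldsymbol\kappa}
\newcommand{\bch}{\boldsymbol\chi}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[A $q$-deformation of the analytic Langlands correspondence]
{A $q$-deformation of the analytic Langlands correspondence in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Frenkel and Kazhdan have proposed that the analytic Langlands
correspondence in genus zero has a $q$-deformation, with the XXZ chain in
place of the Gaudin model and Baxter's $Q$-operators in place of the Hecke
operators. We construct such a deformation for $PGL_2$ over $\CC$, for
$0<q<1$ and any number of marked points. The $Q$-operators are
Hilbert--Schmidt. The holomorphic and anti-holomorphic XXZ Hamiltonians
extend to commuting normal operators with discrete spectrum, and every point
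of the spectrum is a real $q$-oper. For four marked points we also show that
the spectrum is simple and contains every real $q$-oper.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The correspondence in genus zero}

Consider $PGL_2$-bundles on $\CC\mathbb P^1$ with parabolic structures at
$N+2$ points. The Gaudin Hamiltonians and their complex conjugates act on
half-densities on the moduli space and commute with the Hecke operators. It
is shown in \cite{EFK3} that the Hecke operators are compact. Hence the joint
spectrum is discrete. Its points are Fuchsian second order differential
operators with real monodromy, called real opers. The Hecke eigenvalue is a
single-valued function annihilated by the oper and by its complex conjugate.

\subsection{The problem of $q$-deformation}

The Gaudin model is a limit of the XXZ spin chain, and in this limit
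Baxter's difference equation becomes the oper equation. In
\cite[Section 5]{EFK4} it is proposed that the correspondence over
archimedean fields should deform accordingly, with the $Q$-operators of the
XXZ chain as Hecke operators.

Over $\CC$ this calls for a Hilbert space carrying two mutually adjoint
copies of the XXZ Hamiltonians, a spectral theorem for them, and a reality
condition on difference equations which the spectrum satisfies. To our
knowledge no such spectral theorem was known, even for two sites. We prove
one for every number of sites $N\ge2$ and all unitary values of the
parameters.

\subsection{The group $\K$}

Fix $0<q<1$ and put $k=q^{1/2}$. Let
$$
\mcC=\{\bx=(x,\wt x)\in(\CC^\times)^2:\ x\wt x\in q^{\Z}\}.
$$
A bold letter denotes a point of this group, and the same italic letter
denotes its first coordinate. Write $\bx=(q^{m/2}\zeta,q^{m/2}\zeta^{-1})$.
The integer $m=m(\bx)$ labels the components $\mcC_m$, and
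$\zeta=\zeta(\bx)\in\CC^\times$ is a coordinate on each of them. Define
$r=r(\bx)$, $\|\bx\|$ and $\ell(\bx)$ by
$$
|\zeta|=q^{r/2},\qquad \|\bx\|=q^{m/2}=e^{\ell(\bx)}.
$$

The involution $\bx^*=(\ol{\wt x},\ol x)$ fixes the subgroup $\K=\{r=0\}$.
The first coordinate identifies $\K$ with the union of the circles
$|x|=q^{m/2}$. We give each circle its probability measure. The pairing
$$
\langle\bx,\by\rangle=\zeta(\bx)^{m(\by)}\zeta(\by)^{m(\bx)}
$$
makes $\K\simeq S^1\times\Z$ self-dual, and the Fourier transform
$\widehat f(\bp)=\int_\K f(\by)\langle\by,\bp\rangle\,d\by$ is unitary.

We will use the strip $\mcS=\{|r|<1\}$ and the elements
$$
\tau=(q,1),\qquad \sigma=(1,q^{-1}),\qquad
\rho^c=(q^{c/2},q^{-c/2})\quad(c\in\mathbb R).
$$
They satisfy $r(\tau)=r(\sigma)=1$, $\tau\sigma=\rho^2$,
$\tau^*=\sigma^{-1}$, and
$$
\langle\tau,\bx\rangle=x,\qquad\langle\sigma,\bx\rangle=\wt x,\qquad
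\langle\rho^c,\bx\rangle=\|\bx\|^c .
$$

The \emph{twin} of a formula is obtained by replacing $\tau$ by $\sigma$,
$q$ by $q^{-1}$, and each first coordinate by the second one. Twins are
marked with a tilde. They play the role of anti-holomorphic objects.

\subsection{The Hamiltonians}

Fix $N\ge2$ and parameters $\ba_i,\bd_i,\bka,\bch\in\K$, $1\le i\le N$. Let
$\mcH$ be the space of functions on $\K^N$ which satisfy
$$
\psi(\bu\bx_1,\dots,\bu\bx_N)=\langle\bu,\bch\rangle\,
\psi(\bx_1,\dots,\bx_N),\qquad\bu\in\K,
$$
and are square integrable on the slice $\bx_N=1$. Its inner product
$(\cdot,\cdot)$ is linear in the first argument.

A \emph{test function} on $\K^n$ is a function which is a Laurent polynomial
in the coordinates $\zeta$ on finitely many components and vanishes on the
rest. Let $V\subset\mcH$ be the dense subspace of functions restricting to
test functions on the slice. They extend holomorphically to $\mcC^N$. Thus
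the ratios $x_i/x_j$, the shifts $T_i:\bx_i\mapsto\tau\bx_i$, and their twins
act on $V$, and $T_1\cdots T_N=\chi$. The formal adjoints of $x_i/x_j$ and
$T_i$ are $\wt x_i/\wt x_j$ and $\wt T_i$.

The Lax matrices of the XXZ chain, in their realization by $q$-difference
operators (cf.\ \cite{BS}), are
$$
L_i(z)=\begin{pmatrix}T_i-a_iz& x_i^{-1}(1-k^{-1}T_i)\\
zx_i(kd_iT_i-a_i)&1-d_izT_i\end{pmatrix}.
$$
The Hamiltonians $H_1,\dots,H_{N-1}$ are defined by the transfer matrix
$$
\mathsf t(z)=\operatorname{tr}\big(L_1(z)\cdots L_N(z)
\operatorname{diag}(1,\kappa)\big)=t_0+\sum_{j=1}^{N-1}H_jz^j+t_Nz^N.
$$
The extreme coefficients are the scalars
$$
t_0=\chi+\kappa,\qquad
t_N=(-1)^N\Big(\prod_ia_i+\kappa\chi\prod_id_i\Big).
$$
The relation $\wt T_i\wt x_i=q^{-1}\wt x_i\wt T_i$ shows that the formal
adjoint of each entry of $L_i(z)$, $\bz\in\K$, is its twin. Therefore
$(H_jv,v')=(v,\wt H_jv')$ for $v,v'\in V$.

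\subsection{Real $q$-opers}

Put
$$
A(z)=\kappa\prod_{i}(q^{-1/4}-q^{1/4}d_iz),\qquad
D(z)=\chi\prod_{i}(q^{1/4}-q^{-1/4}a_iz).
$$
For $E\in\CC^{N-1}$ let $t(z)=t_0+\sum_jE_jz^j+t_Nz^N$, and let $\wt t$ be
the polynomial with conjugate coefficients. The \emph{$q$-oper} attached to
$E$ (cf.\ \cite{KSZ}) is Baxter's equation \eqref{bax}. Its twin is
\eqref{baxt}:
\begin{align}
A(z)Q(\tau\bz)+D(z)Q(\bz/\tau)&=t(z)Q(\bz),\label{bax}\\
\wt A(\wt z)Q(\sigma\bz)+\wt D(\wt z)Q(\bz/\sigma)&=\wt t(\wt z)Q(\bz).
\label{baxt}
\end{align}

If $Q$ is holomorphic on $\mcS$, then on each component the three terms of
either equation are holomorphic on three different annuli. We read the
equations as identities between the corresponding Laurent series in $\zeta$.
For \eqref{bax} this means that for all test functions $h$
\begin{equation}\label{weak}
\int_\K\big((Ah)(\bz/\tau)+(Dh)(\tau\bz)-t(z)h(\bz)\big)Q(\bz)\,d\bz=0.
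\end{equation}

\begin{definition}\label{real}
A \emph{single-valued solution} for $E$ is a holomorphic function $Q$ on
$\mcS$ which satisfies \eqref{bax} and \eqref{baxt}, and such that for every
$\ep>0$
\begin{equation}\label{decay}
Q(\bz)=O\big(e^{-(N/2-\ep)|\ell(\bz)|}\big),
\end{equation}
locally uniformly in $r(\bz)\in(-1,1)$. The $q$-oper is \emph{real} if it has
a nonzero single-valued solution. The set of such $E$ is denoted by $\mcR$.
\end{definition}

We will see in Section \ref{opers} that this solution is unique up to a
scalar and that $\mcR$ is countable.

\subsection{The main results}

In Section \ref{hecke} we define explicit integral operators $\mcQ(\bz)$,
$\bz\in\mcS$, on $\mcH$.

\begin{theorem}\label{main}
The operators $\mcQ(\bz)$ are Hilbert--Schmidt. There exist an orthonormal
basis $\{\Psi_n\}$ of $\mcH$, points $E^{(n)}\in\CC^{N-1}$ and nonzero
functions $Q_n$ with the following properties.
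\begin{enumerate}
\item[(i)] $\mcQ(\bz)\mcQ(\bw)^*\Psi_n=Q_n(\bz)\ol{Q_n(\bw)}\,\Psi_n$ for all
$\bz,\bw\in\K$.
\item[(ii)] $H_j$ and $\wt H_j$ are the restrictions to $V$ of the diagonal
operators with eigenvalues $E_j^{(n)}$ and $\ol{E^{(n)}_j}$. In particular,
they extend to strongly commuting normal operators.
\item[(iii)] $|E^{(n)}|\to\infty$. Thus the joint spectrum
$\Sigma=\{E^{(n)}\}$ is infinite and discrete, with finite multiplicities.
\item[(iv)] $Q_n$ is a single-valued solution for $E^{(n)}$. Hence
$\Sigma\subset\mcR$.
\end{enumerate}
\end{theorem}

The case $N=2$ corresponds to four marked points. Here the description of the
spectrum is complete.

\begin{theorem}\label{two}
If $N=2$, then the spectrum is simple and $\Sigma=\mcR$.
\end{theorem}

\begin{remark}
For $N\ge3$ we do not prove that the spectrum is simple or that every real
$q$-oper occurs in it. The normal extension in (ii) is the one determined by
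the operators $\mcQ(\bz)$, and we do not claim that it is the only one.
\end{remark}

\subsection{Relation to earlier work}

The group $\K$ and its gamma function go back to Woronowicz \cite{W}. They
also underlie the 3d index \cite{DGG} and Schur quantization \cite{GT}. The
integrals of Section \ref{gamma} are forms of the pentagon and star--triangle
relations on $S^1\times\Z$, found in \cite{GR,K}. We prove them in the
normalization that we need, by the residue method of \cite{GR}.

Our kernel is built from weights of Faddeev--Volkov type \cite{BMS}. Its
closest relatives are the $Q$-operators of the $SL(2,\CC)$ magnet \cite{DKM}
and of the modular XXZ chain \cite{BT}. The algebraic mechanisms behind their
commutativity and behind Baxter's equation are those of \cite{B,BS,PG}.
Pairs of conjugate $q$-difference equations were used to formulate
quantization conditions in the modular setting by Sergeev \cite{S}.

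For differential operators, the four-point theorem is proved in \cite{EFK1}.
Proposition \ref{orth}(ii) is a difference version of the integration by
parts used there. Deducing discreteness from compact Hecke operators is the
method of \cite{EFK3}.

\subsection{The structure of the paper}

Section \ref{gamma} treats the gamma function and Section \ref{opers} treats
single-valued solutions. In Section \ref{hecke} we study the operators
$\mcQ(\bz)$, and in Section \ref{baxter} we derive their difference equation.
Theorems \ref{main} and \ref{two} are proved in Sections \ref{pf} and
\ref{pf2}.

\section{The gamma function of $\K$}\label{gamma}

\subsection{Basic properties}

Let $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and
$$
\Gamma(\bx)=\frac{(q\wt x;q)_\infty}{(x;q)_\infty}.
$$
This is a meromorphic function on $\mcC$, and
\begin{equation}\label{shift}
\Gamma(\tau\bx)=(1-x)\Gamma(\bx),\qquad
\Gamma(\sigma\bx)=(1-\wt x)\Gamma(\bx).
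\end{equation}
Its poles are $\tau^{-i}\sigma^{-j}$ and its zeros are
$\rho^2\tau^i\sigma^j$, where $i,j\ge0$. All of them are simple. On $\mcC_m$
the poles lie in $r\le-|m|$ and the zeros in $r\ge2+|m|$.

The function $\varphi(\bx)=\Gamma(\rho\bx)$ has absolute value $1$ on $\K$.
Quasi-periodicity of the theta function $(x;q)_\infty(q/x;q)_\infty$ gives
\begin{equation}\label{refl}
\varphi(\bx)\varphi(\bx^{-1})=e(\bx),\qquad e(\bx):=(-\zeta)^m.
\end{equation}
Here $e(\bx\by)=e(\bx)e(\by)\langle\bx,\by\rangle$, $e(\bx^{-1})=e(\bx)$ and
$e(\bx)^2=\langle\bx,\bx\rangle$. Since $\Gamma(\bx)\to1$ as $m\to+\infty$
with $r$ bounded, \eqref{refl} implies
\begin{equation}\label{size}
|\Gamma(\bx)|\asymp\max(1,\|\bx\|)^{r-1},
\end{equation}
uniformly for bounded $r$, away from the zeros and poles.

Finally, put
$$
g(\bx)=\|\bx\|^{1/4}\,\Gamma(\rho^{1/2}\bx),\qquad
g^*(\bx)=\|\bx\|^{1/4}\,\Gamma(\rho^{3/2}\bx)^{-1}.
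$$
These functions are conjugate to each other on $\K$. They are holomorphic for
$r>-\frac12$ and $r<\frac12$, respectively. There, locally uniformly in $r$,
\begin{equation}\label{gsize}
\log|g|\le C+\tfrac r2\ell-\big(\tfrac14-\tfrac r2\big)|\ell|,\qquad
\log|g^*|\le C-\tfrac r2\ell-\big(\tfrac14+\tfrac r2\big)|\ell|.
\end{equation}

\subsection{Two Fourier integrals}

Recall the $q$-binomial theorem and Heine's analogue of Euler's
transformation \cite[(II.3), (III.3)]{GaR}:
\begin{gather}
\sum_{n\ge0}\frac{(s;q)_n}{(q;q)_n}p^n=\frac{(sp;q)_\infty}{(p;q)_\infty},
\label{binom}\\
{}_2\phi_1(a,b;c;q,p)=\frac{(abp/c;q)_\infty}{(p;q)_\infty}\,
{}_2\phi_1(c/a,c/b;c;q,abp/c).\label{heine}
\end{gather}
Here ${}_2\phi_1(a,b;c;q,p)=\sum_n\frac{(a;q)_n(b;q)_n}{(q;q)_n(c;q)_n}p^n$.
All these series have coefficients rational in $q$. So for small $p$ both
identities hold with base $q^{-1}$, provided
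$(sp;q)_\infty/(p;q)_\infty$ is replaced by $(qp;q)_\infty/(qsp;q)_\infty$.

For $\bal,\bbe\in\K^2$ let
$$
f_{\bal,\bbe}(\by)=g(\bal_1\by)g(\bal_2\by)g^*(\bbe_1\by)g^*(\bbe_2\by).
$$

\begin{proposition}\label{int}
{\rm(i)} Let $\bal,\bbe,\bp\in\mcC$ satisfy $r(\bal)>0$, $r(\bbe)<2$ and
$0<r(\bp)<r(\bbe)-r(\bal)$. Then, with $\bs=\rho^2\bal/\bbe$,
$$
\int_\K\frac{\Gamma(\bal\by)}{\Gamma(\bbe\by)}\langle\by,\bp\rangle\,d\by
=\langle\rho^2/\bbe,\bp\rangle\,
\frac{\Gamma(\bs)\Gamma(\bp)}{\Gamma(\bs\bp)}.
$$

{\rm(ii)} Let $\bal,\bbe\in\K^2$ and $\bs=\bal_1\bal_2/(\bbe_1\bbe_2)$. Then
for $\bp\in\K$
$$
\widehat f_{\bal,\bbe}(\bp)=c(\bal,\bbe)\,
\frac{\varphi(\bp)}{\varphi(\bs\bp)}\,\widehat f_{\bal/\bs,\bbe}(\bs\bp),
$$
where
$$
c(\bal,\bbe)=\langle\bbe_1,\bs\rangle\,
\frac{\varphi(\bal_1/\bbe_1)\varphi(\bal_2/\bbe_1)}
{\varphi(\bbe_2/\bal_1)\varphi(\bbe_2/\bal_2)}.
$$
\end{proposition}

\begin{proof}
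Up to constants and shifts of $\bp$, all the integrals have the form
$F=\widehat f$, where $f(\by)=\prod_j\Gamma(\bal_j\by)/\Gamma(\bbe_j\by)$ with
$r(\bal_j)>0$ and $r(\bbe_j)<2$.

{\it Step 1: reduction to large $m(\bp)$.} On the circles with $m\gg0$, the
function $f$ is a convergent power series in $y,\wt y$. By \eqref{refl}, on
those with $m\ll0$ it is $\langle\by,\prod_j\bal_j/\bbe_j\rangle$ times a
convergent power series in $1/y,1/\wt y$. Integrating termwise and summing
the geometric series in $m$, we continue $F$ meromorphically to $\mcC$.

The function $f_1(\by)=\prod_j(1-\alpha_jy)f(\by)$ is holomorphic for
$-1\le r\le0$, and $f_1(\by/\tau)=\prod_j(1-\beta_jy/q)f(\by)$. Shifting the
contour on each component gives, for the continued integrals,
$$
\int\Big(p\prod_j(1-\alpha_jy)-\prod_j(1-\beta_jy/q)\Big)
f(\by)\langle\by,\bp\rangle\,d\by=0 .
$$
Since $y\langle\by,\bp\rangle=\langle\by,\tau\bp\rangle$, the
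$\tau$-translates of $F$ span a finite-dimensional space over $\CC(p)$. The
same holds for characters and for $\Gamma^{\pm1}$, and this property is
preserved by sums and products. So the difference of the two sides of (i) or
(ii) satisfies a nontrivial linear recurrence under $\tau$ over $\CC(p)$. As
$m(\tau)=1$, it vanishes identically once it vanishes for $m(\bp)\gg0$.

{\it Step 2: residues.} Let $m(\bp)\gg0$. On each component, $f$ is
$O(|\zeta|^{-M})$ along the circles $|\zeta|=cq^n$, $n\to\infty$. Here $c$ is
generic and $M$ does not depend on the component. Hence $F$ is the sum of the
residues at the points $\by=\rho^2\tau^i\sigma^l/\bbe_j$, $i,l\ge0$. On
$\mcC_0$ the form $\Gamma(\rho^2\by)^{-1}d\zeta/\zeta$ has residue $1$ at
$\by=1$, and
$$
\Gamma(\tau^i\sigma^l\bx)=(x;q)_i\,(\wt x;q^{-1})_l\,\Gamma(\bx).
$$
So the sum over $i,l$ is the product of a basic hypergeometric series and its
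twin, and both converge absolutely. Now (i) follows from \eqref{binom}.

In (ii) we may assume by continuity that
$\bbe_1/\bbe_2\notin\tau^\Z\sigma^\Z$. The poles attached to $\bbe_1$
contribute
$$
\|\bal_1\bal_2\bbe_1\bbe_2\|^{1/4}\,\langle\rho^{1/2}/\bbe_1,\rho\bp\rangle\,
\frac{\varphi(\bal_1/\bbe_1)\varphi(\bal_2/\bbe_1)}
{\Gamma(\rho^2\bbe_2/\bbe_1)}\,\Phi\wt\Phi
$$
to $\widehat f_{\bal,\bbe}(\bp)$, where
$\Phi={}_2\phi_1(k\alpha_1/\beta_1,k\alpha_2/\beta_1;q\beta_2/\beta_1;q,kp)$.
By \eqref{heine}, this is $c(\bal,\bbe)\varphi(\bp)/\varphi(\bs\bp)$ times
the corresponding contribution to $\widehat f_{\bal/\bs,\bbe}(\bs\bp)$. The
same holds for $\bbe_2$, because $c$ is symmetric in $\bbe_1,\bbe_2$. Indeed,
by \eqref{refl} the ratio of its two values is
\[
\langle\bbe_1/\bbe_2,\bs\rangle\prod_{j=1,2}
\frac{e(\bal_j/\bbe_1)}{e(\bal_j/\bbe_2)}=1.\qedhere
\]
\end{proof}

Plancherel's theorem now gives the following.

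\begin{corollary}\label{exch}
If $(\bal,\bbe)$ and $(\bal',\bbe')$ have the same value of $\bs$, then in
$L^2(\K)$
$$
(f_{\bal,\bbe},f_{\bal',\bbe'})=\frac{c(\bal,\bbe)}{c(\bal',\bbe')}\,
(f_{\bal/\bs,\bbe},f_{\bal'/\bs,\bbe'}).
$$
\end{corollary}

\section{Single-valued solutions}\label{opers}

\subsection{Meromorphic continuation}

\begin{lemma}\label{cont}
Let $Q$ be a single-valued solution.

{\rm(i)} The function $A(z)Q(\tau\bz)$ extends holomorphically to $-2<r<1$,
and $D(z)Q(\bz/\tau)$ extends to $-1<r<2$. The same holds for their twins.

{\rm(ii)} $Q$ extends to a meromorphic solution of \eqref{bax} and
\eqref{baxt} on $\mcC$. For large $|m|$ it is holomorphic on
$\mcC_m\cap\{|r|<2\}$.

{\rm(iii)} If a sequence of single-valued solutions with bounded $E$ tends to
$0$ locally uniformly on $\mcS$, then the extensions in {\rm(i)} also tend to
$0$ locally uniformly.
\end{lemma}

\begin{proof}
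Split each Laurent series in \eqref{bax} into its nonnegative and negative
parts. The nonnegative part of $A(z)Q(\tau\bz)$ converges for $r>-2$. Its
negative part equals that of $t(z)Q(\bz)-D(z)Q(\bz/\tau)$, so it converges
for $r<1$. The other functions are treated in the same way. This proves (i),
and (iii) follows from Cauchy's estimates.

By (i), $Q$ is meromorphic for $|r|<2$ and both equations hold pointwise on
$\mcS$. Equation \eqref{bax} continues $Q$ to $\mcC$, and \eqref{baxt}
persists by analytic continuation. Finally, $A$ and $D$ have no zeros with
$|r|<2$ when $|m|$ is large.
\end{proof}

By \eqref{bax}, a solution which vanishes identically on two adjacent
components is zero.

\subsection{The Wronskian}

Put
$$
G(\bz)=\langle\bz,\bch/\bka\rangle\,\|\bz\|^N\prod_i
\frac{\Gamma(\rho\ba_i\bz)}{\Gamma(\rho^3\bd_i\bz)}.
$$

\begin{lemma}\label{wr}
For a nonzero single-valued solution $Q$ there is a constant $c\neq0$ such
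that
$$
Q(\bz)Q(\tau\sigma\bz)-Q(\tau\bz)Q(\sigma\bz)=c\,G(\bz).
$$
\end{lemma}

\begin{proof}
Denote the left hand side by $W$. By \eqref{bax} and \eqref{shift}, the shift
by $\tau$ multiplies both $W$ and $G$ by $D(qz)/A(qz)$. The twin statement
holds for $\sigma$. So $W/G$ is a meromorphic function on the elliptic curve
$\mcC/\tau^\Z\sigma^\Z$. Each point of this curve has representatives with
$-2<r<0$ and arbitrarily large $m$. There $W$ has no poles and $G$ has no
zeros. Hence $W/G$ is a constant $c$.

Suppose $c=0$. If $Q$ vanished on one component, then it would vanish on an
adjacent one, and so everywhere. Thus the mean $M(m,r)$ of $\log|Q|$ over the
circle with given $m$ and $r$ is finite. By Jensen's formula it is continuous
in $r$ and convex for $|r|\le1$. Averaging
$\log|Q(\tau\bz)Q(\sigma\bz)|=\log|Q(\bz)Q(\tau\sigma\bz)|$ over the circle
$r=-1$, we get
$$
M(m+1,0)+M(m-1,0)=M(m,-1)+M(m,1)\ge2M(m,0).
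$$
A convex sequence cannot tend to $-\infty$ in both directions. This
contradicts \eqref{decay}.
\end{proof}

\subsection{Uniqueness and orthogonality}

\begin{proposition}\label{orth}
{\rm(i)} For each $E$, the space of single-valued solutions has dimension at
most $1$.

{\rm(ii)} If $Q,Q'$ are single-valued solutions with polynomials $t,t'$, then
$$
\int_\K(t(z)-t'(z))\,\ol z^{\,j}\,Q(\bz)\ol{Q'(\bz)}\,\|\bz\|^{-N}d\bz=0,
\qquad1\le j\le N-1.
$$
\end{proposition}

\begin{proof}
Put $U(\bz)=\|\bz\|^{-N}\ol{Q'(\bz^*)}$. Conjugating \eqref{baxt} gives
$$
A(z/q)U(\bz/\tau)+D(qz)U(\tau\bz)=t'(z)U(\bz).
$$
Therefore the function
$$
J(\bz)=A(z)Q(\tau\bz)U(\bz)-D(qz)U(\tau\bz)Q(\bz)
$$
satisfies
\begin{equation}\label{green}
J(\bz)-J(\bz/\tau)=(t(z)-t'(z))Q(\bz)U(\bz).
\end{equation}
By Lemma \ref{cont}(i), $J$ is holomorphic on $\mcS$. By \eqref{green} it is
then holomorphic for $-2<r<1$. On the circles $r=-\frac12$, the bound
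\eqref{decay} gives
\begin{equation}\label{jb}
J=O(\|\bz\|^{-\ep})\ \text{ as }\|\bz\|\to0,\qquad
J=O(\|\bz\|^{-N+\ep})\ \text{ as }\|\bz\|\to\infty.
\end{equation}

Let $c_m$ be the constant term of the Laurent series of $\wt z^{\,j}J$ on
$\mcC_m$. Since $\wt z$ is $\tau$-invariant, \eqref{green} shows that the
$m$-th circle contributes $c_m-c_{m-1}$ to the integral in (ii). By
\eqref{jb}, $c_m\to0$ as $m\to\pm\infty$. This proves (ii).

Now let $t'=t$ and $Q'\ne0$. Then $J$ is $\tau$-invariant, so it is a
holomorphic function of $\wt z\in\CC^\times$. By \eqref{jb} it is zero. The
functions $U(\bz)$ and $U(\tau\bz)$ do not both vanish identically on any
component. So for any two solutions $Q_1,Q_2$, the vectors
$(Q_i(\bz),Q_i(\tau\bz))$ are linearly dependent. Choose a generic point
$\bz_0$ and a nontrivial combination $Q$ of $Q_1,Q_2$ with
$Q(\bz_0)=Q(\tau\bz_0)=0$. By Lemma \ref{wr}, $Q=0$.
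\end{proof}

\begin{corollary}
The set $\mcR$ is countable.
\end{corollary}

\begin{proof}
To $E\in\mcR$ with solution $Q\neq0$ attach the nonzero vector
$$
\det\big(z_i^{\,j}\,\|\bz_i\|^{-N/2}Q(\bz_i)\big)_{i,j=1}^{N-1}
\in L^2(\K^{N-1}).
$$
The inner product of two such vectors is $(N-1)!$ times the determinant of
the matrix $\big(\int z^i\ol z^{\,j}Q\ol{Q'}\|\bz\|^{-N}d\bz\big)$. If
$E\ne E'$, this matrix is singular by Proposition \ref{orth}(ii). An
orthogonal family in a separable space is countable.
\end{proof}

\section{The $Q$-operators}\label{hecke}

\subsection{Definition and compactness}

For $\bx,\by\in\K^N$ put $\by_0=\by_N/\bka$ and
\begin{equation}\label{ker}
K_\bz(\bx,\by)=\prod_{i=1}^N
g\Big(\frac{\bz\ba_i\bx_i}{\by_i}\Big)\,
g^*\Big(\frac{\bx_i}{\by_i}\Big)\,
g\Big(\frac{\bx_i}{\by_{i-1}}\Big)\,
g^*\Big(\frac{\bz\bd_i\bx_i}{\by_{i-1}}\Big).
\end{equation}
Given $\bz\in\mcS$, write $r=r(\bz)$ and choose $c$ with $|c|<\frac12$ and
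$|c+r|<\frac12$. Define
\begin{equation}\label{defQ}
(\mcQ(\bz)\psi)(\bx)=\|\bch\|^{-c}\int_{\K^N}K_\bz(\rho^c\bx,\by)\,
\psi(\by)\,d\by .
\end{equation}
For $\bz\in\K$ we may take $c=0$.

\begin{proposition}\label{HS}
Formula \eqref{defQ} does not depend on $c$. It defines a holomorphic family
of Hilbert--Schmidt operators on $\mcH$, whose norms satisfy the bound
\eqref{decay}.
\end{proposition}

\begin{proof}
Put $\xi_i=\ell(\bx_i/\by_i)$, $\eta_i=\ell(\bx_i/\by_{i-1})$ and
$Z=\ell(\bz)$. The sum $\sum_i(\eta_i-\xi_i)=\ell(\bka)$ is constant, so the
linear terms in \eqref{gsize} cancel. Thus $\log|K_\bz(\rho^c\bx,\by)|$ is at
most a constant minus
\begin{multline*}
\sum_i\Big[\big(\tfrac14-\tfrac{c+r}2\big)|\xi_i+Z|
+\big(\tfrac14+\tfrac c2\big)|\xi_i|\\
+\big(\tfrac14-\tfrac c2\big)|\eta_i|
+\big(\tfrac14+\tfrac{c+r}2\big)|\eta_i+Z|\Big].
\end{multline*}
All four coefficients are positive. On the slice $\bx_N=1$, the numbers
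$\xi_i,\eta_i$ determine all $\ell(\bx_i)$ and $\ell(\by_i)$. So the kernel
decays exponentially there, locally uniformly in $\bz$ and $c$.

The kernel is invariant under simultaneous scaling of $\bx$ and $\by$. Hence
$\mcQ(\bz)$ preserves the homogeneity condition. Its kernel on the product of
two slices is
$\|\bch\|^{-c}\int_\K K_\bz(\rho^c\bx,\bu\by)\langle\bu,\bch\rangle\,d\bu$.
This is square integrable and holomorphic in $\bz$. The homogeneity of the
integral in \eqref{defQ} continues analytically in the scaling parameter,
which gives independence of $c$.

For $c=-r/2$ the $i$-th bracket equals
$$
\tfrac{1-r}4(|\xi_i+Z|+|\xi_i|)+\tfrac{1+r}4(|\eta_i|+|\eta_i+Z|)
\ge\tfrac12|Z|.
$$
We use a small fraction of each bracket for convergence and apply this
inequality to the rest. This gives \eqref{decay}.
\end{proof}

\subsection{Commutativity}

For $\bz\in\K$ consider the number of absolute value one
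$$
\omega(\bz)=\langle\bz,\bch/\bka\rangle\prod_i
\frac{\varphi(\bz\ba_i)}{\varphi(\bz\bd_i)}.
$$

\begin{proposition}\label{comm}
For $\bz,\bw\in\K$ we have
\begin{align*}
\omega(\bw)\,\mcQ(\bz)\mcQ(\bw)^*&=\omega(\bz)\,\mcQ(\bw)\mcQ(\bz)^*,\\
\omega(\bw)\,\mcQ(\bw)^*\mcQ(\bz)&=\omega(\bz)\,\mcQ(\bz)^*\mcQ(\bw).
\end{align*}
\end{proposition}

\begin{proof}
Put $\bs=\bz/\bw$. Let $F_{\bz,\bw}[\ba;\bx,\bx']$ denote $f_{\bal,\bbe}$ for
$\bal=(\bz\ba\bx,\bx')$ and $\bbe=(\bx,\bw\ba\bx')$. Then
$f_{\bal/\bs,\bbe}=F_{\bw,\bz}[\ba;\bx,\bx'/\bs]$ and
\begin{equation}\label{cc}
c(\bal,\bbe)=\frac{\varphi(\bz\ba)}{\varphi(\bw\ba)}\cdot
\langle\bx,\bs\rangle\,\frac{\varphi(\bx'/\bx)}{\varphi(\bx'/(\bs\bx))}.
\end{equation}

The kernel of $\mcQ(\bz)\mcQ(\bw)^*$ on $\K^N\times\K^N$ is the absolutely
convergent integral $\int K_\bz(\bx,\by)\ol{K_\bw(\bx',\by)}\,d\by$. After
the substitution $\by_i\mapsto\by_i^{-1}$ it becomes
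$$
M_{\bz,\bw}(\bx,\bx')=\prod_{i=1}^N
\big(F_{\bz,\bw}[\ba_i;\bx_i,\bx_i'],\,
F_{\bz,\bw}[\bd_{i+1};\bx_{i+1},\bx'_{i+1}]\big).
$$
Here $\bd_{N+1}=\bd_1$, $\bx_{N+1}=\bka\bx_1$ and $\bx'_{N+1}=\bka\bx'_1$.
Apply Corollary \ref{exch} to each factor. The part of \eqref{cc} which
depends on $\bx,\bx'$ telescopes to $\langle\bka,\bs\rangle^{-1}$. Therefore
$$
M_{\bz,\bw}(\bx,\bx')=\frac{\omega(\bz)}{\omega(\bw)}\,
\langle\bs,\bch\rangle^{-1}M_{\bw,\bz}(\bx,\bx'/\bs).
$$
On $\mcH$ the rescaling of $\bx'$ contributes $\langle\bs,\bch\rangle$. This
proves the first identity.

Similarly, the kernel of $\mcQ(\bw)^*\mcQ(\bz)$ is
$$
M'_{\bz,\bw}(\by',\by)=\prod_{i=1}^N
\big(F_{\bz,\bw}[\ba_i;1/\by_i,1/\by_i'],\,
F_{\bz,\bw}[\bd_i;1/\by_{i-1},1/\by'_{i-1}]\big).
$$
It equals the same constant times $M'_{\bw,\bz}(\bs\by',\by)$. This proves
the second identity.
\end{proof}

\subsection{A unitary boundary value}

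Let $n_0$ be the number of indices $i$ with $\ba_i=\ba_1$. For
$0<\ep\le\frac14$ put $\bz_\ep=\rho^{2\ep-1}/\ba_1\in\mcS$.

\begin{proposition}\label{unit}
As $\ep\to0$, the operators $\ep^{n_0}\mcQ(\bz_\ep)$ converge strongly to
$C_0\,\mathcal U$, where $C_0>0$ and $\mathcal U$ is unitary.
\end{proposition}

\begin{proof}
For $\bb,\bu\in\K$ put
$$
\lambda_{\bb}(\bu)=\|\bu\|^\ep\,
\frac{\Gamma(\rho^{1-\ep}\bu)}{\Gamma(\rho^{1+\ep}\bb\bu)},\qquad
\mu_{\bb}(\bu)=\frac{\|\bu\|^{1-\ep}\,\Gamma(\rho^\ep\bb\bu)}
{\Gamma(\rho^{2\ep}\bb)\,\Gamma(\rho^{2-\ep}\bu)}.
$$
By \eqref{size}, the functions $\lambda_\bb$ are bounded uniformly in $\ep$.
They tend pointwise to $\varphi(\bu)/\varphi(\bb\bu)$, which has absolute
value $1$. Proposition \ref{int}(i) gives $\widehat\mu_\bb=\lambda_\bb$. So
multiplication by $\lambda_\bb$ and convolution with $\mu_\bb$ in one
variable are both uniformly bounded, and both converge strongly to unitary
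operators.

Next, $\mu_1$ is an approximate identity. Indeed,
$\Gamma(\rho^{2\ep})\sim1/(\ep|\log q|)$. On the circle $m=0$ we have
$|\mu_1|\le C\ep\,|1-q^{\ep/2}\zeta|^{-2}$. The other circles contribute
$O(\ep)$ to the $L^1$ norm. Also $\int\mu_1=\lambda_1(1)\to1$.

Take $c=\frac12-\ep$ in \eqref{defQ}. Since
$\prod_i\|\bx_i/\by_{i-1}\|=\|\bka\|\prod_i\|\bx_i/\by_i\|$, the kernel of
$\mcQ(\bz_\ep)$ is
$$
C_\ep\prod_i\Gamma(\rho^{2\ep}\ba_i/\ba_1)\cdot
\prod_i\mu_{\ba_i/\ba_1}(\bx_i/\by_i)\,
\lambda_{\bd_i/\ba_1}(\bx_i/\by_{i-1}),
$$
where $C_\ep$ has a positive limit. On $\K$ the function $\Gamma$ has no
zeros and its only pole is $1$. So $\ep^{n_0}$ times the first product has a
finite nonzero limit.

In the second product substitute $\by_1=\bx_1/\bu$. The corresponding
operator is $\int\mu_1(\bu)O_{\ep,\bu}\,d\bu$, where $O_{\ep,\bu}$ is the
following composition. First replace $\by_1$ by $\bx_1/\bu$ in $\psi$ and
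multiply by $\lambda_{\bd_1/\ba_1}(\bka\bx_1/\by_N)$. Then, for
$i=N,N-1,\dots,2$ in turn, convolve with $\mu_{\ba_i/\ba_1}$ to replace
$\by_i$ by $\bx_i$, and multiply by $\lambda_{\bd_i/\ba_1}(\bx_i/\by_{i-1})$.

The operators $O_{\ep,\bu}$ are uniformly bounded. They converge strongly to
a unitary operator as $(\ep,\bu)\to(0,1)$. Since $\mu_1$ is an approximate
identity, the proposition follows.
\end{proof}

\section{Baxter's equation}\label{baxter}

\subsection{The equation for the kernel}

\begin{lemma}\label{alg}
As meromorphic functions of $\bx\in\mcC^N$,
$$
\mathsf t(z)K_\bz=A(z)K_{\tau\bz}+\chi^{-1}D(z)\,T_1\cdots T_N\,K_{\bz/\tau}.
$$
Here $\mathsf t(z)$ stands for the trace of the product of Lax matrices. The
twin identity also holds.
\end{lemma}

\begin{proof}
Let $f_\bz(\bx_i)$ be the $i$-th factor of \eqref{ker}, and put
$u_i=q^{-1/4}y_i$. Write $u=u_i$, $u'=u_{i-1}$, and drop the index $i$. By
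\eqref{shift},
\begin{gather*}
\frac{Tf_\bz}{f_\bz}=\frac{k(u-azx)(u'-x)}{(u-kx)(u'-kdzx)},\\
\frac{f_{\tau\bz}}{f_\bz}=q^{1/4}\,\frac{u'}u\,\frac{u-azx}{u'-kdzx},\qquad
\frac{Tf_{\bz/\tau}}{f_\bz}=q^{1/4}\,\frac u{u'}\,\frac{u'-x}{u-kx}.
\end{gather*}
Let $M(u)=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ and
$L'=M(u')^{-1}L(z)M(u)$. Then
\begin{align*}
xL'_{11}&=(u-azx)-k^{-1}(u-kx)T,\\
xL'_{22}&=k^{-1}(u'-kdzx)T-(u'-x),\\
xL'_{21}&=k^{-1}(u-kx)(u'-kdzx)T-(u-azx)(u'-x).
\end{align*}
Hence $L'_{21}f_\bz=0$ and
$$
L'_{11}f_\bz=\frac u{u'}(q^{-1/4}-q^{1/4}dz)f_{\tau\bz},\qquad
L'_{22}f_\bz=\frac{u'}u(q^{1/4}-q^{-1/4}az)\,Tf_{\bz/\tau}.
$$

Since $u_N=\kappa u_0$, we have
$\operatorname{diag}(1,\kappa)M(u_0)=M(u_N)\operatorname{diag}(1,\kappa)$.
So the matrices $L_i$ may be replaced by $L'_i$ in the trace. Applied to
$K_\bz$ they become triangular, and the identity follows. The twin is proved
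in the same way from the second formula in \eqref{shift}.
\end{proof}

\subsection{The equation for the operators}

For $\bz\in\K$ the points $\tau^{\pm1}\bz$ lie on the boundary of $\mcS$,
where $\mcQ$ has not been defined. We therefore state the operator equation
in weak form.

\begin{proposition}\label{opbax}
For $\psi\in\mcH$, $v\in V$ and any test function $h$,
\begin{multline*}
\int_\K h(\bz)\big(\mcQ(\bz)\psi,\ \wt{\mathsf t}(\ol z)v\big)\,d\bz\\
=\int_\K\big((Ah)(\bz/\tau)+(Dh)(\tau\bz)\big)(\mcQ(\bz)\psi,v)\,d\bz .
\end{multline*}
The twin identity, with $\mathsf t(z)v$ in place of
$\wt{\mathsf t}(\ol z)v$, also holds.
\end{proposition}

\begin{proof}
Let $\Lambda=\tau^\Z\sigma^\Z$ and $\Lambda_+=\{\tau^i\sigma^j:i,j\ge0\}$.
Fix $\by\in\K^N$ such that
\begin{equation}\label{gen}
\by_i/\by_{i-1}\notin\rho\Lambda,\qquad
\bd_i\by_i/(\ba_i\by_{i-1})\notin\rho\Lambda\qquad\text{for all }i.
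\end{equation}
This excludes a set of measure zero. The poles of $K_\bz$ in the variable
$\bx_i$ lie in the \emph{outer} families
$$
\frac{\by_i}{\bz\ba_i}\,\rho^{-1/2}\Lambda_+^{-1},\qquad
\by_{i-1}\,\rho^{-1/2}\Lambda_+^{-1},
$$
and in the \emph{inner} families
$$
\by_i\,\rho^{1/2}\Lambda_+,\qquad
\frac{\by_{i-1}}{\bz\bd_i}\,\rho^{1/2}\Lambda_+ .
$$
On each component the outer poles accumulate only at $\zeta=\infty$, and the
inner ones only at $\zeta=0$.

Let $v^*(\bx)=\ol{v(\bx^*)}$. Define $I_v(\bz)$ as the integral of $K_\bz v^*$
over all components of $\mcC^N$, where each contour encloses the inner poles
and not the outer ones. For large $|m|$ the unit circle is such a contour.
There the $i$-th factor of $K_\bz$ is $O(e^{-|\ell(\bx_i)|})$, locally
uniformly in $\bz\in\mcC$, by \eqref{size}. Also $v$ is bounded on $\K^N$. So
the sum over components converges, and $I_v$ is holomorphic wherever no outer
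pole meets an inner one. For $\bz\in\K$ it is the ordinary integral over
$\K^N$.

By \eqref{gen}, the only collisions with $|r(\bz)|\le1$ occur at
$\bz=\rho^{-1}/\ba_i$ and $\bz=\rho/\bd_i$. Each of them involves two simple
poles in the variable $\bx_i$, so it contributes at most $1$ to the order of
the pole of $I_v$. These poles are cancelled by the zeros of $D$ and $A$:
the function $A(z)I_v(\tau\bz)$ is holomorphic for $-1\le r\le0$, and
$D(z)I_v(\bz/\tau)$ is holomorphic for $0\le r\le1$.

For generic $\bz\in\K$, the outer and inner families lie in different
$\Lambda$-orbits. So common contours can be chosen for the finitely many
shifts of $K_\bz$ which occur in Lemma \ref{alg}. With such contours, a
change of variables turns $T_i$ acting on the kernel into $\wt T_i$ acting on
$v$. Since $\wt T_1\cdots\wt T_Nv=\ol\chi v$, the lemma gives
$$
I_{\wt{\mathsf t}(\ol z)v}(\bz)=A(z)I_v(\tau\bz)+D(z)I_v(\bz/\tau).
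$$

Multiply by $h$ and integrate over $\bz\in\K$. Shifting the contour in $\bz$
in the two terms on the right, we get
$$
\int_\K h(\bz)I_{\wt{\mathsf t}(\ol z)v}(\bz)\,d\bz
=\int_\K\big((Ah)(\bz/\tau)+(Dh)(\tau\bz)\big)I_v(\bz)\,d\bz .
$$
All the integrations are now over $\K$. It remains to multiply by $\psi(\by)$
and integrate over the slice $\by_N=1$. This is justified by the bound in the
proof of Proposition \ref{HS}. The twin identity is proved in the same way.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{The basis}

For each $\bz\in\K$ choose a square root of $\omega(\bz)$ and put
$P_\bz=\omega(\bz)^{-1/2}\mcQ(\bz)$. By Proposition \ref{comm},
$P_\bz P_\bw^*=P_\bw P_\bz^*$ and $P_\bw^*P_\bz=P_\bz^*P_\bw$. Hence the
product $P_{\bz_1}P_{\bz_2}^*P_{\bz_3}P_{\bz_4}^*$ is symmetric in its four
arguments. In particular, the operators $P_\bz P_\bw^*$ are compact,
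self-adjoint and mutually commuting.

Suppose $\Psi$ lies in their common kernel. Then $(\mcQ(\bz)\psi,\Psi)=0$ for
all $\psi$ and all $\bz\in\K$, hence for all $\bz\in\mcS$. By Proposition
\ref{unit}, $\Psi=0$. So $\mcH$ has an orthonormal basis $\{\Psi_n\}$ of
joint eigenvectors.

The eigenvalue $\nu_n(\bz,\bw)=(P_\bw^*\Psi_n,P_\bz^*\Psi_n)$ is real and not
identically zero. By the symmetry above,
$\nu_n(\bz,\bw)^2=\nu_n(\bz,\bz)\nu_n(\bw,\bw)$. This is the case of equality
in the Cauchy--Schwarz inequality, so all vectors $P_\bz^*\Psi_n$ are
proportional. Write $\mcQ(\bz)^*\Psi_n=\ol{Q_n(\bz)}\,\Psi'_n$ with a unit
vector $\Psi'_n$. Since $\Psi_n$ is a joint eigenvector, it follows that
\begin{equation}\label{eig}
\mcQ(\bz)\Psi_n'=Q_n(\bz)\Psi_n .
\end{equation}
This proves (i). By Proposition \ref{HS}, $Q_n$ extends holomorphically to
$\mcS$ and satisfies \eqref{decay}, and \eqref{eig} holds on $\mcS$.

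\subsection{The Hamiltonians}

Apply Proposition \ref{opbax} to $\psi=\Psi_n'$. If $(\Psi_n,v)=0$, then
$Q_n(\bz)\,(\Psi_n,\wt{\mathsf t}(\ol z)v)=0$ on $\K$. The second factor is a
polynomial in $z$, and $Q_n$ is nonzero on some arc. So this polynomial
vanishes. Thus each functional $v\mapsto(\Psi_n,\wt H_jv)$ is a multiple of
$v\mapsto(\Psi_n,v)$. Arguing likewise with the twin identity, we obtain
numbers $E^{(n)}_j$, $F^{(n)}_j$ such that for $v\in V$
\begin{equation}\label{weig}
(\Psi_n,\wt H_jv)=E_j^{(n)}(\Psi_n,v),\qquad
(\Psi_n,H_jv)=F_j^{(n)}(\Psi_n,v).
\end{equation}

Consequently $V$ lies in the domains of the diagonal operators
$\mathsf E_j=\operatorname{diag}(E_j^{(n)})$ and
$\mathsf F_j=\operatorname{diag}(F_j^{(n)})$. On $V$ we have
$\wt H_j=\mathsf E_j^*$ and $H_j=\mathsf F_j^*$. For $v,v'\in V$ this gives
$$
(\mathsf F_j^*v,v')=(H_jv,v')=(v,\wt H_jv')=(\mathsf E_jv,v').
$$
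Since $V$ is dense, $F_j^{(n)}=\ol{E_j^{(n)}}$. This proves (ii).

Now choose $v$ with $(\Psi_n,v)\ne0$. Then Proposition \ref{opbax} says that
$Q_n$ satisfies \eqref{weak} and its twin, with $E=E^{(n)}$. This proves
(iv).

\subsection{Discreteness}

Suppose that $E^{(n)}$ is bounded along an infinite subsequence. The vectors
$\Psi_n$ tend weakly to $0$. The operators $\mcQ(\bz)$ are compact and depend
continuously on $\bz$ in norm. So $Q_n(\bz)=(\Psi'_n,\mcQ(\bz)^*\Psi_n)$
tends to $0$ locally uniformly on $\mcS$. By Lemma \ref{cont}(iii), the value
of $D(z)Q_n(\bz/\tau)$ at the point $\tau\rho^{-1}/\ba_1\in\K$ tends to $0$
along the subsequence.

This value equals $\lim_{\ep\to0}D(qz_\ep)Q_n(\bz_\ep)$. The function
$\ep^{-n_0}D(qz_\ep)$ has a nonzero limit. By \eqref{eig} and Proposition
\ref{unit}, $\ep^{n_0}|Q_n(\bz_\ep)|\to C_0$. So the absolute value is a
positive number independent of $n$. This contradiction proves (iii) and
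completes the proof of Theorem \ref{main}.\qed

\section{The case of four points}\label{pf2}

\subsection{A duality}

Let $N=2$. Multiplying all $\ba_i,\bd_i$ by one element of $\K$ only rescales
$\bz$. So we may assume $\bd_2=1$. Consider the map on parameters
$$
\Pi=(\ba_1,\ba_2,\bd_1,\bka,\bch)\ \longmapsto\
\Pi^\vee=(\ba_1,\ \bka,\ \bka\bd_1/\ba_2,\ \ba_2,\ \bch).
$$
It is an involution. We mark the objects attached to $\Pi^\vee$ with the
superscript $\vee$.

Identify $\mcH$ with $L^2(\K)$ by restricting to $\bx_1=\bx$, $\bx_2=1$. Then
$T_1=T$ and $T_2=\chi T^{-1}$.

\begin{lemma}\label{dual}
We have $xH_1=A^\vee(x)T+D^\vee(x)T^{-1}-t_0^\vee-t_2^\vee x^2$, and the twin
identity.
\end{lemma}

\begin{proof}
The coefficient of $z$ in $\mathsf t(z)$ is
\begin{multline*}
H_1=-(a_2+\kappa d_1)T_1-(a_1+\kappa)T_2\\
+x^{-1}(1-k^{-1}T_1)(kT_2-a_2)+\kappa x(kd_1T_1-a_1)(1-k^{-1}T_2).
\end{multline*}
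Collecting powers of $T$, we find
\begin{multline*}
xH_1=\frac{a_2}k(1-kx)\Big(1-\frac{k\kappa d_1x}{a_2}\Big)T
+\chi k\Big(1-\frac{a_1x}k\Big)\Big(1-\frac{\kappa x}k\Big)T^{-1}\\
-(\chi+a_2)-\kappa(a_1+\chi d_1)x^2 .
\end{multline*}
This is the required formula. The computation for the twin is the same.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

We claim that $\Psi_n$ is a single-valued solution for $E^{(n)}$ with the
parameters $\Pi^\vee$. By \eqref{weig} and Lemma \ref{dual}, it satisfies the
weak form of both equations.

By \eqref{eig}, $\Psi_n$ is a multiple of $\mcQ(\bz)\Psi'_n$ for some
$\bz\in\K$. The kernel $K_\bz$ is holomorphic for
$|r(\bx_1)|,|r(\bx_2)|<\frac12$. In the notation of Proposition \ref{HS},
the bound \eqref{gsize} gives there
$$
\log|K_\bz|\le C-\tfrac12\sum_{i=1,2}(|\xi_i|+|\eta_i|).
$$
Both $\xi_1-\eta_2$ and $\eta_1-\xi_2$ differ from $\ell(\bx_1/\bx_2)$ by a
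constant. So the sum is at least $2|\ell(\bx_1/\bx_2)|-C$. Take
$r(\bx_1)=-r(\bx_2)$ and use homogeneity. We see that $\Psi_n$ extends
holomorphically to $\mcS$ and satisfies \eqref{decay}. This proves the claim.

By Proposition \ref{orth}(i), the numbers $E^{(n)}$ are distinct, so the
spectrum is simple. For $N=2$, Proposition \ref{orth}(ii) says that
single-valued solutions with different values of $E$ are orthogonal in
$L^2(\K)$. Since the $\Psi_n$ form a basis, there are no real $q$-opers for
$\Pi^\vee$ other than the $E^{(n)}$. Thus $\Sigma=\mcR^\vee$. Exchanging
$\Pi$ and $\Pi^\vee$ gives $\Sigma^\vee=\mcR$. By Theorem \ref{main}(iv),
applied to both sets of parameters,
$$
\Sigma\subset\mcR=\Sigma^\vee\subset\mcR^\vee=\Sigma .
$$
Hence $\Sigma=\mcR$.\qed

\end{document}
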